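\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cM}{\mathcal{M}}

\title{A short proof of Grinblat's conjecture for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the edges of a multigraph are coloured with $n$ colours, and that each colour forms vertex-disjoint non-trivial cliques covering at least $3n-2$ vertices. A conjecture of Grinblat asserts that if $n\ge 4$, then some matching has one edge of every colour. Munh\'a Correia and Sudakov proved this for all sufficiently large $n$. We give a short, self-contained proof of their theorem by double counting. It works for every $n\ge 10^6$.
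\end{abstract}

\section{Introduction}

A matching in an edge-coloured multigraph is \emph{rainbow} if no two of its edges share a colour. The best-known question about such matchings is the Ryser--Brualdi--Stein conjecture on Latin squares, which asks for a rainbow matching of size $n-1$ in every proper $n$-edge-colouring of $K_{n,n}$. Montgomery \cite{Mon} showed that one exists when $n$ is large. More generally, Aharoni and Berger \cite{AB} conjectured that a bipartite multigraph made of $n$ monochromatic matchings of size $n+1$, in distinct colours, has a rainbow matching of size $n$.

Grinblat's work on algebras of sets \cite{G02} leads to a version of this problem in which the colour classes may contain larger cliques. Following \cite{MPS,MS}, we call a multigraph whose edges are coloured with $n$ colours an \emph{$(n,v)$-multigraph} if every colour class consists of vertex-disjoint cliques, each on two or more vertices, which together cover at least $v$ vertices. How large must $v$ be to force a rainbow matching of size $n$? If all the colours consist of the same $n-1$ disjoint triangles, then no matching has $n$ edges, and so $v=3n-3$ is not enough. Grinblat proposed that one more vertex suffices.

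\begin{conj}[Grinblat \cite{G02,G15}]\label{conj}
If $n\ge4$, then any $(n,3n-2)$-multigraph has a rainbow matching with $n$ edges.
\end{conj}

\noindent Sufficient values of $v$ were obtained by Grinblat \cite{G15}, by Nivasch and Omri \cite{NO}, and by Clemens, Ehrenm\"uller and Pokrovskiy \cite{CEP}. Their bounds are $10n/3+O(\sqrt n)$, $16n/5+O(1)$ and $3n+O(\sqrt n)$, respectively. Munh\'a Correia, Pokrovskiy and Sudakov \cite{MPS} used random sampling to give a short proof of the bound $3n+O(n^{3/4})$.

The conjecture was settled for large $n$ by Munh\'a Correia and Sudakov \cite{MS}, and we know of no other proof of this result. Their argument first describes the structure of a largest rainbow matching which misses many colours. It then treats multigraphs without edges of very high multiplicity by sampling, and the remaining multigraphs by setting some such edges aside. Here we prove their theorem without any of these steps, by counting over all largest rainbow matchings at once.

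\begin{thm}\label{main}
If $n\ge10^6$, then any $(n,3n-2)$-multigraph has a rainbow matching with $n$ edges.
\end{thm}

\noindent Section 2 contains the notation, four short lemmas and an outline of the argument. We prove Theorem \ref{main} in Section 3 and close with some remarks in Section 4.

\section{Preliminaries}

Throughout, $G$ is a counterexample to Theorem \ref{main}. By splitting larger cliques, we may assume that every monochromatic clique is an edge or a triangle. Thus each vertex lies in at most two edges of each colour. Let $m<n$ be the largest size of a rainbow matching in $G$. Keep the colours of one such matching together with one further colour, and delete all the others.

Let $\cM$ be the set of all rainbow matchings of size $m$ in the remaining multigraph. Parallel edges of different colours count as different edges. Each $M\in\cM$ has exactly one \emph{missing colour}. We write $U(M)$ for the set of vertices not covered by $M$. By the choice of $m$, no edge of the missing colour lies inside $U(M)$.

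Suppose that $ab\in M$ and that $av$ is an edge of the missing colour with $v\in U(M)$. Then $M-ab+av$ belongs to $\cM$ and misses the colour of $ab$. We call this operation a \emph{switching} of $M$, and say that it \emph{removes} $ab$, \emph{covers} $v$ and \emph{frees} $b$. Every switching is reversible: replacing $av$ by $ab$ is a switching of the new matching, and it covers $b$. These operations are the switchings of length one from \cite{CEP}.

\begin{obs}\label{obs}
The following hold for every $M\in\cM$.
\begin{enumerate}
\item[(a)] At most two switchings of $M$ remove a given edge, and at most two cover a given vertex.
\item[(b)] The switchings of $M$ together cover at least $3n-2-2m\ge m+1$ different vertices.
\item[(c)] If $M'$ is obtained from $M$ by at most three switchings, then the colour missing from $M$ has at most six edges inside $U(M')$.
\end{enumerate}
\end{obs}

\begin{proof}
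Let $c$ be the missing colour. No vertex has two $c$-neighbours in $U(M)$, since they would be joined by a $c$-edge. This gives the first part of (a), and the second holds since each vertex lies in at most two $c$-edges. For (b), the colour class of $c$ has at least $3n-2-2m$ vertices in $U(M)$, and each of them has a $c$-neighbour in $V(M)$. For (c), every $c$-edge inside $U(M')$ contains one of the at most three vertices of $U(M')\setminus U(M)$.
\end{proof}

\noindent Parts (a) and (b) give $3n-2-2m\le 2m$, and so $m\ge 750000$.

\subsection{Horns and ignored edges}

We borrow the term `horn' from \cite{MS}, but use it only for the missing colour.

\begin{defn}
Let $M\in\cM$ and $e=ab\in M$. The pair $(M,e)$ is a \emph{horn} if there are edges $ax$ and $by$ of the missing colour, where $x$ and $y$ are distinct vertices of $U(M)$. We call $x,y$ the \emph{tips} of the horn, and the two switchings which remove $e$ \emph{its switchings}. A colour $g$ \emph{ignores $e$ in $M$} if no $g$-edge joins an endpoint of $e$ to $U(M)$.
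\end{defn}

\noindent Let $h(M)$ be the number of edges $e$ for which $(M,e)$ is a horn, and let $z(M)$ be the number of edges of $M$ which the missing colour ignores. All our counts will be compared with the total number of horns,
\[
H:=\sum_{M\in\cM}h(M).
\]
The following pigeonhole argument, versions of which appear in \cite{NO,CEP,MS}, shows in particular that $H>0$.

\begin{lem}\label{pigeon}
Every $M\in\cM$ satisfies $h(M)\ge z(M)+1$.
\end{lem}

\begin{proof}
The switchings which remove $e\in M$ cover two vertices if $(M,e)$ is a horn, none if the missing colour ignores $e$, and one otherwise. Hence Observation \ref{obs}(b) gives $m+1\le m+h(M)-z(M)$.
\end{proof}

Next we extend this bound, on average, from the missing colour to all colours. Let $Y$ be the number of triples $(M,e,g)$ such that $M\in\cM$, $e\in M$ and the colour $g$ ignores $e$ in $M$.

\begin{lem}\label{upper}
$Y\le 4mH$.
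\end{lem}

\begin{proof}
Fix $M\in\cM$. The missing colour contributes $z(M)$ triples, and the colours of the $z(M)$ edges which it ignores contribute at most $m$ each. For every other colour $g$, choose a switching which removes the $g$-edge $f$ of $M$. Let $M_g$ be the resulting matching and let $w\in f$ be the freed vertex. If $g$ ignores an edge $e\ne f$ in $M$ but not in $M_g$, then a $g$-edge joins $w$ to $e$. There is at most one such $e$, because $w$ lies in at most one $g$-edge besides $f$. As $g$ is missing from $M_g$, it therefore ignores at most $z(M_g)+2\le h(M_g)+1$ edges in $M$. So the number of triples containing $M$ is at most
\[
(m+1)z(M)+m+\sum_g h(M_g)\le (m+1)h(M)+\sum_g h(M_g).
\]
Now sum over $M$. By reversibility and Observation \ref{obs}(a), each matching occurs as some $M_g$ at most $2m$ times. Hence $Y\le(3m+1)H\le4mH$.
\end{proof}

\subsection{Light horns}

We will work with horns whose switchings make few new edges available. Set $K:=144$.

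\begin{defn}
An edge inside $U(M)$ is a \emph{spare edge} of $M$ if its colour has at most six edges inside $U(M)$. A switching from $M$ to $M'$ \emph{releases} those spare edges of $M'$ which contain the freed vertex. A horn is \emph{light} if its two switchings release at most $K$ edges in total.
\end{defn}

\begin{lem}\label{light}
At least $H/2$ horns are light.
\end{lem}

\begin{proof}
We first count the pairs $(M,e)$ with $e\in M\in\cM$ such that $M$ has a spare edge $s$ of the same colour as $e$. By Lemma \ref{pigeon}, the missing colour ignores $e$ in at most $H$ of these pairs. For each other pair, some switching replaces $e=ab$ by an edge $av$. The resulting matching $M'$ misses the colour of $s$, so $s$ does not lie inside $U(M')$, and hence $v\in s$. The edges $ab$ and $s$ now show that $(M',av)$ is a horn, and one of its two switchings recovers $(M,e)$. Thus there are at most $H+2H$ pairs. It follows that the matchings in $\cM$ have at most $18H$ spare edges in total.

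A given spare edge of a given matching is released by at most four switchings. Indeed, the reverse switching must cover one of its two endpoints, and Observation \ref{obs}(a) applies. So all switchings together release at most $72H$ edges. Since different horns have different switchings, at most $72H/K=H/2$ horns are not light.
\end{proof}

Say that a horn $(M,e)$ \emph{leads to} the pair $(N,e)$ if $N$ is obtained from $M$ by a switching which covers neither tip. Note that then $e\in N$ and both tips lie in $U(N)$. The proof of the next lemma follows the same idea as Claim 1 of \cite{CEP}.

\begin{lem}\label{few}
At most $6K$ light horns lead to any given pair $(N,e)$.
\end{lem}

\begin{proof}
Write $e=ab$ and let $(M_1,e),\dots,(M_t,e)$ be these horns. Let $c_i$ be the colour missing from $M_i$, and let $ax_i$ and $by_i$ be the $c_i$-edges to the tips. The switching from $N$ to $M_i$ removes the $c_i$-edge of $N$, so no colour occurs more than twice among $c_1,\dots,c_t$.

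Relabel so that $y_1$ is a most frequent vertex in the list $y_1,\dots,y_t$, and let $v$ be the vertex covered by the switching from $N$ to $M_1$. Both $x_1$ and $v$ differ from $y_1$, and neither occurs in the list more often than $y_1$. Hence $y_i\notin\{x_1,v\}$ for at least $t/3$ indices $i$. For each of these, the $c_i$-edge $by_i$ lies inside $U(M')$, where $M':=M_1-ab+ax_1$. It is a spare edge of $M'$ by Observation \ref{obs}(c), applied to the switchings $M_i\to N\to M_1\to M'$. So the switching from $M_1$ to $M'$ releases edges of at least $t/6$ different colours. As $(M_1,e)$ is light, $t\le6K$.
\end{proof}

\subsection{An outline of the proof}

We will contradict Lemma \ref{upper} by showing that $Y=\Omega(m^2H)$. Starting from a light horn $(M,e)$, linearly many colours can be made missing by one switching. Lightness leaves almost all of them only two possible pairs on which to join $e$ to $U(M)$. So either many of them ignore $e$, or many of them have an edge on the same pair. In the second case we move $e$ to that pair, after which these colours ignore it. (A move to pairs of high multiplicity also gives the exact bound in \cite{MS}.) Either way, choosing one colour to switch and one to do the ignoring gives $\Omega(m^2)$ triples. Lemma \ref{few} ensures that each triple is counted only a bounded number of times. This way of counting an operation in both directions is familiar from the switching method in enumeration (see, e.g., \cite{MW}).

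\section{Proof of Theorem \ref{main}}

Fix a light horn $(M,e)$, where $e=ab$ and the edges to the tips are $ax$ and $by$. By Observation \ref{obs}(a) and (b), at least $m-1$ switchings of $M$ cover neither tip, and they remove at least $(m-1)/2$ different edges. Let $D$ be the set of colours of these edges. For each $g\in D$, fix one such switching which removes the $g$-edge of $M$. Let $M_g$ be the resulting matching and let $w_g$ be the freed vertex. Then $M_g$ misses $g$, the horn $(M,e)$ leads to $(M_g,e)$, and the vertices $w_g$ are distinct.

Suppose that $g\in D$ has an edge $bu$ with $u\in U(M)\setminus\{x\}$. The matching $M-ab+ax$ is two switchings away from $M_g$. So by Observation \ref{obs}(c), $bu$ is a spare edge of it, and is released by a switching of the horn. The same holds, symmetrically, for a $g$-edge $au$ with $u\in U(M)\setminus\{y\}$. Since the horn is light, all but at most $K$ colours $g\in D$ have the following property:
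\begin{equation}\label{cross}
\text{every $g$-edge between $\{a,b\}$ and $U(M)$ lies on the pair $ay$ or on the pair $bx$.}
\end{equation}
Each of these colours has an edge on $ay$, on $bx$, or on neither. Exchanging the roles of $(a,x)$ and $(b,y)$ if necessary, we obtain a set $C\subseteq D$ of colours satisfying \eqref{cross}, with
\[
|C|\ge\frac13\left(\frac{m-1}{2}-K\right)=\frac{m-289}{6},
\]
for which one of the following holds.
\begin{enumerate}
\item[(i)] Every colour in $C$ ignores $e$ in $M$. In this case put $P:=\{a,b\}$ and $W:=U(M)$, and for $g\in C$ put $N_g:=M_g$.
\item[(ii)] Every colour in $C$ has an edge on $ay$. In this case put $P:=\{a,y\}$ and $W:=(U(M)\setminus\{y\})\cup\{b\}$. For $g\in C$, obtain $N_g$ from $M_g$ by the switching which replaces $e$ with the $g$-edge $ay$.
\end{enumerate}
In both cases $N_g$ has an edge $f_g$ on the pair $P$, and $U(N_g)\subseteq W\cup\{w_g\}$.

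Moreover, no colour in $C$ has an edge between $P$ and $W$. This is immediate in case (i). In case (ii), colour classes are disjoint unions of cliques, so a vertex $u\in W$ joined to $a$ or $y$ in such a colour would be joined to both. If $u\neq b$, then the edge $au$ contradicts \eqref{cross}, and if $u=b$, then the edge $by$ does.

Consequently, for $g,g'\in C$ (possibly equal), the colour $g'$ ignores $f_g$ in $N_g$ unless a $g'$-edge joins $P$ to $w_g$. At most four $g'$-edges meet $P$, so for each $g'$ this excludes at most four colours $g$. The horn $(M,e)$ therefore produces at least
\[
|C|(|C|-4)\ge\frac{(m-313)^2}{36}
\]
triples $(N_g,f_g,g')$ counted by $Y$.

Now do this for every light horn, and consider how often a given triple $(N,f,g')$ is produced. The pair $(M_g,e)$ either equals $(N,f)$ or is recovered from it by a switching which removes $f$, so there are at most three possibilities for it. Each possibility determines $g$ as the missing colour and, by Lemma \ref{few}, leaves at most $6K$ choices for the horn. Thus each triple is produced at most $18K$ times. Lemmas \ref{upper} and \ref{light} give
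\[
4mH\ \ge\ Y\ \ge\ \frac H2\cdot\frac{(m-313)^2}{36}\cdot\frac1{18K}\ >\ \frac{m(m-626)H}{1296K}.
\]
Hence $m<5184K+626=747122$, which contradicts $m\ge750000$. \qed

\section{Concluding remarks}

We used only that $\cM$ is non-empty, that it is closed under switchings, and that none of its members can be extended by an edge of the missing colour. The proof therefore also applies to the family of matchings reachable from a given one. It shows that in an $(n,3n-2)$-multigraph with $n\ge10^6$, \emph{every} rainbow matching of size $n-1$ can be turned into one of size $n$ by a sequence of switchings followed by the addition of one edge. It would be interesting to know how many switchings are needed.

The longer argument of \cite{MS} gives additional information which ours does not: if all edge multiplicities are at most $(1-\delta)n$, then for large $n$ already $(3-\delta')n$ vertices per colour suffice, where $\delta'>0$ depends on $\delta>0$. Finally, we have not optimised the threshold $10^6$. Proving Conjecture \ref{conj} for every $n\ge4$ will probably require a further idea.

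\begin{thebibliography}{9}

\bibitem{AB} R. Aharoni and E. Berger, Rainbow matchings in $r$-partite $r$-graphs, \emph{Electron. J. Combin.} 16 (2009), R119.

\bibitem{CEP} D. Clemens, J. Ehrenm\"uller and A. Pokrovskiy, On sets not belonging to algebras and rainbow matchings in graphs, \emph{J. Combin. Theory Ser. B} 122 (2017), 109--120. arXiv:1508.06437.

\bibitem{G02} L. \v{S}. Grinblat, \emph{Algebras of Sets and Combinatorics}, Translations of Mathematical Monographs 214, American Mathematical Society, 2002.

\bibitem{G15} L. \v{S}. Grinblat, Families of sets not belonging to algebras and combinatorics of finite sets of ultrafilters, \emph{J. Inequal. Appl.} (2015).

\bibitem{MW} B. D. McKay and N. C. Wormald, Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$, \emph{Combinatorica} 11 (1991), 369--382.

\bibitem{Mon} R. Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, arXiv:2310.19779.

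\bibitem{MPS} D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Short proofs of rainbow matching results, arXiv:2108.07734.

\bibitem{MS} D. Munh\'a Correia and B. Sudakov, Proof of Grinblat's conjecture on rainbow matchings in multigraphs, \emph{Israel J. Math.} arXiv:2110.01600.

\bibitem{NO} G. Nivasch and E. Omri, Rainbow matchings and algebras of sets, arXiv:1503.03671.

\end{thebibliography}

\end{document}
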